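\documentclass{amsart}
\usepackage{amssymb}
\title{On the growth of the cohomology of the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\RG}{R\Gamma}

\begin{document}

\begin{abstract}
We show that, at every prime, the largest dimension of a group on the
$s$-line of the Adams $E_2$-term lies between two exponential functions
of $s$. The upper bound also holds for the mod $2$ motivic Steenrod
algebra over the complex numbers.
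\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

Let $p$ be a prime, $\F=\Z/p$, and $\A$ the mod $p$ Steenrod algebra.
Its cohomology
\[
\Ext^{s,t}=\Ext_{\A}^{s,t}(\F,\F)
\]
is the $E_2$-term of the Adams spectral sequence for the sphere. For
fixed $s$, these groups form the $s$-line. At $p=2$, the $s$-line is
known for $s\leq 5$; see W.-H.~Lin \cite{lin-2008} and Chen
\cite{chen-2011}.

One approach to general $s$ is the hit problem. For $p=2$, let $QP_n^d$
be the degree $d$ part of $\F\otimes_{\A}\F[x_1,\dots,x_n]$. Singer's
transfer \cite{singer-1989} maps the dual of $QP_n^d$ to $\Ext^{n,n+d}$.
Wood \cite{wood-1989} proved the Peterson conjecture, which says in
which degrees $QP_n^d$ vanishes. In the other degrees, the basic
qualitative result is the following.

\begin{theorem}[Carlisle and Wood \cite{carlisle-wood-1992}]\label{theorem:1.1}
The dimension of $QP_n^d$ has an upper bound which depends only on $n$.
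\end{theorem}

The size of this bound is the subject of Kameko's conjecture, which was
disproved by Sum; see \cite{sum-2015}. Results of this kind suggest what
to expect of the Adams spectral sequence, as in Minami's new doomsday
conjecture \cite{minami-1995}. Kameko \cite{kameko-2017} proposed to
study their motivic counterparts, and showed that Wood's theorem fails
in motivic cohomology.

The transfer is not surjective, so Theorem~\ref{theorem:1.1} gives no
bound for $\Ext^{s,t}$. In this paper, we study the corresponding
problem for the $E_2$-term itself. That is, we ask for the growth of
\[
b(s)=\sup_t\ \dim \Ext^{s,t}.
\]
Burklund \cite{burklund-2022} proved that the rank of the whole
$E_2$-term through the $n$-stem is $\exp(\Theta(\log^3 n))$. His upper
bound comes from the May $E_1$-term. On a single line, the May
$E_1$-term is at least of factorial size. For instance, at $p=2$, the
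$s!$ monomials $\prod_{j=0}^{s-1}h_{s+w(j)-j,\,j}$, where $w$ permutes
$0,\dots,s-1$, have the same degree. Our main result is that the true
growth is exponential. Let $\varphi=(1+\sqrt5)/2$.

\begin{theorem}\label{theorem:1.2}
For each prime $p$, there is a constant $C$ such that, for all $s\geq0$,
\[
\frac{\varphi^{s-1}}{s+1}\leq b(s)\leq C^s .
\]
\end{theorem}

Unlike Wood's theorem, the upper bound carries over to the motivic
setting. Let $\A^{*,*}$ be the mod $2$ motivic Steenrod algebra over
$\mathbb{C}$, with coefficient ring $\Z/2[\tau]$.

\begin{theorem}\label{theorem:1.3}
There is a constant $C$ such that, for all $s$ and $t$, the
$\Z/2[\tau]$-module $\Ext_{\A^{*,*}}^{s,t,*}(\Z/2[\tau],\Z/2[\tau])$ is
generated by at most $C^s$ elements.
\end{theorem}

Let $\pi_n$ be the $p$-completed stable $n$-stem and $F^s\pi_n$ its Adams
filtration. Taking $C\geq2$ in Theorem~\ref{theorem:1.2} and summing over
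the lines below $s$, we obtain the following.

\begin{corollary}\label{corollary:1.4}
For all $n$ and $s$, the group $\pi_n/F^s\pi_n$ has length at most $C^s$.
In particular, for $s=O(\log n)$, its length is bounded by a polynomial
in $n$.
\end{corollary}

We do not determine the best constant $C$, and we prove nothing about
Adams differentials.

To state what we actually prove, let
$G=\mathrm{Spec}\,\F[\xi_1,\xi_2,\dots]$, with Milnor's coproduct and
with $\deg\xi_n=p^n-1$. By a $G$-module we mean a graded comodule, and we
write $H^{s,t}(G;-)$ for cohomology. Let $V$ be the $G$-module with basis
$e_0,e_1,\dots$, where $\deg e_n=p^n$, and coaction
\[
e_n\longmapsto\sum_{m=0}^n\xi_{n-m}^{p^m}\otimes e_m .
\]
For a partition $\mu$, let $\nabla_\mu$ be the Schur functor, so that
$\nabla_{(k)}=S^k$ and $\nabla_{(1^k)}=\Lambda^k$. Both theorems follow
from the next two propositions.

\begin{proposition}\label{proposition:1.5}
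There is a constant $C$, depending only on $p$, such that
\[
\dim H^{s,t}(G;\nabla_\mu(V))\leq C^{s+|\mu|}
\]
for all $s$, $t$ and $\mu$.
\end{proposition}

\begin{proposition}\label{proposition:1.6}
For each $s$, there is $t$ such that
$\dim H^{s,t}(G;\F)\geq\varphi^{s-1}/(s+1)$.
\end{proposition}

We compute the cohomology of $G$ one Frobenius kernel at a time. The
closest earlier work is that of Weinan Lin \cite{lin-2026}. He uses this
recursion at $p=2$, with tensor products of symmetric powers of $V$ as
coefficients, to prove vanishing in degrees near a power of $2$. For
counting, we need coefficients which branch less. We use the cohomology
of line bundles on flag varieties, and we do not require the weights to
be dominant. The stable behaviour of this cohomology is due to Raicu and
VandeBogert \cite{raicu-vandebogert-2023}, and the resolution in
Section~\ref{section:4} is a version of Kempf's Cousin complex
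\cite{kempf-1978}. Proposition~\ref{proposition:1.6} is in the spirit of
Davis's theorem \cite{davis-1981} that a non-zero class has non-zero
product with $h_i$ for large $i$.

Here is the plan. Section~\ref{section:2} deduces the theorems from the
propositions. Sections~\ref{section:3} and \ref{section:4} treat line
bundles and their cohomology over a Frobenius kernel.
Section~\ref{section:5} bounds $H^{s,t}$ by a number of paths.
Sections~\ref{section:6} and \ref{section:7} contain the proofs of
Propositions~\ref{proposition:1.5} and \ref{proposition:1.6}. All implied
constants depend only on $p$, and $\N$ contains $0$.

\section{Proof of Theorems~\ref{theorem:1.2} and \ref{theorem:1.3}}\label{section:2}

We assume Propositions~\ref{proposition:1.5} and \ref{proposition:1.6}.
For $p=2$, we have $\Ext^{s,t}=H^{s,t}(G;\F)$, and
Theorem~\ref{theorem:1.2} follows. For odd $p$, the dual of $\A$ is
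\[
\F[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_0,\tau_1,\dots).
\]
Its Cartan--Eilenberg spectral sequence collapses, because the number of
$\tau_i$'s is a grading \cite[Theorem 4.4.3]{ravenel-2004}. So its
cohomology in bidegree $(s,t)$ is
\begin{equation}\label{equation:1}
\bigoplus_{k=0}^s H^{s-k,\,(t+k)/2}(G;S^k(V)).
\end{equation}
This has dimension at most $(s+1)C^s\leq(2C)^s$, and the summand $k=0$
gives the lower bound. This proves Theorem~\ref{theorem:1.2}.

The dual of $\A^{*,*}$ is
$\Z/2[\tau][\tau_i,\xi_{i+1}\;|\;i\geq0]/(\tau_i^2+\tau\xi_{i+1})$; see
\cite{voevodsky-2003} and \cite{dugger-isaksen-2010}. It is free over
$\Z/2[\tau]$. Modulo $\tau$, it is the Hopf algebra displayed above, with
$p=2$, whose cohomology is again \eqref{equation:1}. By the long exact
sequence for multiplication by $\tau$, the quotient by $\tau$ of the
module in Theorem~\ref{theorem:1.3} embeds in \eqref{equation:1}. The
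module is graded and finitely generated, so Theorem~\ref{theorem:1.3}
follows from Nakayama's lemma. \qed

\section{Line bundles on flag varieties}\label{section:3}

We say that an object $X$ of a derived category is \emph{built from} a
finite family of objects if there is a sequence
$0=X^0\to X^1\to\cdots\to X^q\cong X$ whose cones are the members of the
family, in some order. This relation is transitive and is preserved by
exact functors. The dimension of a cohomology group of $X$ is at most the
sum of the corresponding dimensions for the family. In the families
below, there is one member for each choice of the indices.

Let $\cD_d$ be the bounded derived category of strict polynomial functors
of degree $d$ over $\F$. It is zero for $d<0$. If $\dim W\geq d$,
evaluation at $W$ identifies these functors with the polynomial
$GL(W)$-modules of degree $d$, and identifies their Ext groups with
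rational Ext groups \cite[Section 3]{friedlander-suslin-1997}. So we may
prove statements about building in $\cD_d$ in the derived category of
rational $GL(W)$-modules, for one large $W$. The \emph{degree} on a
$GL(W)$-module is the weight of the scalars. We write $F^{(1)}$ for the
Frobenius twist.

Let $\Fl(W)$ be the variety of complete flags
$W=\cF_0\supset\cF_1\supset\cdots$, and let $\Fl_r(W)$ be the variety of
partial flags $\cF_1\supset\dots\supset\cF_r$, where $\cF_l$ has
codimension $l$. For a finite sequence of integers $\nu$, extended by
zeros, put
\[
\cL(\nu)=\bigotimes_l(\cF_{l-1}/\cF_l)^{\otimes\nu_l},\qquad
M(\nu)(W)=\RG(\Fl(W),\cL(\nu)).
\]
We write $|\nu|=\sum\nu_l$, and $\epsilon_l$ for the $l$-th unit vector.

We use the following standard facts \cite[Chapter II.4]{jantzen-2003},
also for vector bundles. Let $\beta$ be a partition. By Kempf's vanishing
theorem, $M(\beta)(W)=\nabla_\beta(W)$. Hence, for $\lambda\in\Z^r$, the
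concatenation $(\lambda,\beta)$ satisfies
\begin{equation}\label{equation:2}
M(\lambda,\beta)(W)=\RG(\Fl_r(W),\cL(\lambda)\otimes\nabla_\beta(\cF_r)).
\end{equation}
The module $\nabla_\beta(\F\oplus W)$ has a filtration with quotients
$\nabla_{\beta'}(W)$, where $\beta/\beta'$ is a horizontal strip. The
functors $\nabla_\beta\otimes S^k$ and $\nabla_\beta\otimes\Lambda^k$
have filtrations with quotients $\nabla_{\beta'}$, where $\beta'/\beta$
is, respectively, a horizontal or a vertical strip of size $k$.

The next lemma is a form of the polynomiality theorem of
\cite{raicu-vandebogert-2023}.

\begin{lemma}\label{lemma:3.1}
If $\nu_l\geq l-\dim W$ for $1\leq l\leq\dim W$, then the cohomology of
$M(\nu)(W)$ is polynomial of degree $|\nu|$.
\end{lemma}

\begin{proof}
It suffices to show that the weights of $H^c$ have non-negative entries.
We use induction on $c$. If $\nu$ is weakly decreasing, it is a partition
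and Kempf's theorem applies. Otherwise $\nu_l<\nu_{l+1}$ for some $l$.
Let $f$ be the $\mathbb{P}^1$-bundle which forgets $\cF_l$. Then
$f_*\cL(\nu)=0$, so
\[
H^c(\cL(\nu))=H^{c-1}(f^*R^1f_*\cL(\nu)).
\]
The bundle on the right has a filtration with quotients
$\cL(\nu+m\epsilon_l-m\epsilon_{l+1})$, where $0<m<\nu_{l+1}-\nu_l$.
These weights satisfy the hypothesis.
\end{proof}

Put $\widetilde W=\F e\oplus W$, and let
\[
X_j=\{\;e\in\cF_{j-1}\;\}\subset\Fl(\widetilde W).
\]
Then $X_1=\Fl(\widetilde W)$, and $X_j$ is a bundle over $\Fl_{j-1}(W)$
with fibre $\Fl(\cF_{j-1})$. On $X_j$, the vector $e$ defines a section
of $\cL(\epsilon_j)$ whose zero divisor is $X_{j+1}$.

\begin{lemma}\label{lemma:3.2}
Let $\lambda\in\Z^r$, $m\geq0$, and let $\dim W$ be sufficiently large.
The part of degree $|\lambda|+|\beta|-m$ of
$M(\lambda,\beta)(\widetilde W)$, as a complex of $GL(W)$-modules, is
built from the complexes $M(\lambda-\gamma,\beta')(W)$, where
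$\gamma\in\N^r$, $\beta/\beta'$ is a horizontal strip, and
$|\gamma|+|\beta/\beta'|=m$.
\end{lemma}

\begin{proof}
For $j=1,\dots,r$ in turn, apply repeatedly the exact sequence
\[
0\to\cL(\nu-\epsilon_j)|_{X_j}\to\cL(\nu)|_{X_j}\to\cL(\nu)|_{X_{j+1}}\to0.
\]
By Lemma~\ref{lemma:3.1}, applied to the fibres of
$X_j\to\Fl_{j-1}(W)$, the complex $\RG(X_j,\cL(\nu))$ has no part of
degree greater than $|\nu|$. So we may discard a term as soon as we have
subtracted $m+1$ unit vectors. There remain the bundles
$\cL(\lambda-\gamma,\beta)$ on $X_{r+1}$ with $|\gamma|\leq m$. The direct
image of such a bundle on $\Fl_r(W)$ is
$\cL(\lambda-\gamma)\otimes\nabla_\beta(\F e\oplus\cF_r)$. We filter the
second factor and use \eqref{equation:2}.
\end{proof}

By Lemma~\ref{lemma:3.1}, the complex $M(\nu)(W)$ defines an object
$M(\nu)$ of $\cD_{|\nu|}$ when $W$ is large. By the case $m=0$ of
Lemma~\ref{lemma:3.2}, this object does not depend on $W$. It has no
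cohomology in negative degrees, and it is zero if $|\nu|<0$.

\begin{lemma}\label{lemma:3.3}
Let $\lambda\in\Z^r$. Each of $M(\lambda,\beta)\otimes S^k$ and
$M(\lambda,\beta)\otimes\Lambda^k$ is built from at most
$2^{k+r+\beta_1}$ objects $M(\lambda+\gamma,\beta')$, where
$\gamma\in\N^r$, $\beta'\supset\beta$ and $|\gamma|+|\beta'/\beta|=k$.
The set of pairs $(\gamma,\beta')$ does not depend on the entries of
$\lambda$. For $\Lambda^k$, we have $\beta_1'\leq\beta_1+1$.
\end{lemma}

\begin{proof}
On $\Fl_r(W)$, the trivial bundle $S^k(W)$ has a filtration with
quotients $\cL(\gamma)\otimes S^{k-|\gamma|}(\cF_r)$. We use
\eqref{equation:2} and the filtration of $\nabla_\beta\otimes
S^{k-|\gamma|}$. There are $\binom{k+r}{r}$ choices of $\gamma$. A
horizontal strip of given size is determined by which of the first
$\beta_1$ columns it meets. For $\Lambda^k$, we have
$\gamma\in\{0,1\}^r$, and there are at most
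$\binom{k+\beta_1}{\beta_1}$ vertical strips for each $\gamma$.
\end{proof}

\section{The cohomology of a Frobenius kernel}\label{section:4}

The stabilizer of $e$ in $GL(\widetilde W)$ is $P=U\rtimes GL(W)$, where
$U=\Hom(W,\F e)$ is the vector group with coordinate ring $S(W)$. Let $K$
be the Frobenius kernel of $U$. The coordinate ring of $U/K$ is
$S(W)^{(1)}$.

Let $F\in\cD_N$. Taking $K$-invariants in the normalized cobar resolution
over $U$, we represent $\RG(K,F(\widetilde W))$ by the complex of
$P/K$-modules
\begin{equation}\label{equation:3}
F(\widetilde W)\otimes S^{>0}(W)^{\otimes\bullet}\otimes S(W)^{(1)}.
\end{equation}
It is functorial in $W$. We denote its part of degree $n$ by
$T_nF\in\cD_n$. The parts of degree at most $n$ form a $P/K$-stable
filtration of \eqref{equation:3}, and $U/K$ acts trivially on the
quotients $T_nF(W)$.

We recall two computations from \cite[Chapter I.4]{jantzen-2003}. First,
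$H^c(K,\F)$ has a filtration with quotients
$\Lambda^i(W)\otimes S^{k}(W)^{(1)}$, where $i+2k=c$. For $p=2$, it is the
filtration of $S^c(W)$ by the powers of the ideal generated by squares.
Second, $H^*(\mathbb{G}_a,\F)$ has a basis indexed by the monomials
$\zeta$ in
\[
\Lambda(y_0,y_1,\dots)\otimes\F[z_1,z_2,\dots],
\]
where $\deg y_b=1$, $\deg z_b=2$, and both $y_b$ and $z_b$ have weight
$p^b$. For $p=2$, the element $z_b$ is the square of $y_{b-1}$.

We give two descriptions of $T_nM(\lambda,\beta)$. We call $c$ the
\emph{cost} of a term written with the shift $[-c]$. In the second
description, each term either has cost at least $r$ or shortens
$\lambda$.

\begin{proposition}\label{proposition:4.1}
Let $\lambda\in\Z^r$, $N=|\lambda|+|\beta|$, $n\geq0$ and $\chi=N-n$.
Then $T_nM(\lambda,\beta)$ is built from the terms of type {\rm I} below.
It is also built from the terms of types {\rm II} and {\rm III} together.
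Here $i,k'\in\N$, $\gamma\in\N^r$, and $\beta/\beta'$ is a horizontal
strip.
\begin{itemize}
\item[(I)] The terms
\[
M(\lambda-\gamma,\beta')\otimes\Lambda^i\otimes S^{k'(1)}[-i-2k'],
\]
where $|\gamma|+|\beta/\beta'|=\chi+i+pk'$.
\item[(II)] The terms
\[
M(\lambda+\gamma,\beta')\otimes\Lambda^i\otimes S^{k'(1)}[-r-i-2k'],
\]
where all $\gamma_l\geq1$ and $|\gamma|+i+pk'=|\beta/\beta'|-\chi$.
\item[(III)] The terms
\[
M(\lambda_1+u_1,\dots,\lambda_{j-1}+u_{j-1},\lambda_{j+1},\dots,\lambda_r,\beta)
\otimes S^{k'(1)}[-c],
\]
indexed by $k'$, an integer $1\leq j\leq r$, positive integers
$u_1,\dots,u_{j-1}$ with $|u|+pk'=\lambda_j-\chi$, and monomials
$\zeta_1,\dots,\zeta_{j-1}$ such that $\zeta_l$ has weight less than
$u_l$. The cost is $c=\sum_{l<j}(1+\deg\zeta_l)$.
\end{itemize}
\end{proposition}

\begin{proof}
Filter $M(\lambda,\beta)(\widetilde W)$ by degree. The group $U$ acts
trivially on the quotients, so applying $\RG(K,-)$ to a quotient tensors
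it with $\RG(K,\F)$. The first assertion follows from
Lemma~\ref{lemma:3.2} and the filtration of $H^*(K,\F)$.

For the second, let $X_j^\circ=X_j\setminus X_{j+1}$. The section of
$\cL(\epsilon_j)$ which defines $X_{j+1}$ is $P$-invariant. We filter
the direct image of $\cL(\nu)|_{X_j^\circ}$ on $X_j$ by the order of the
pole. This gives a $P$-equivariant triangle
\[
\RG(X_j,\mathcal{Q})[-1]\to\RG(X_j,\cL(\nu))\to\RG(X_j^\circ,\cL(\nu)),
\]
where $\mathcal{Q}$ has an exhaustive increasing filtration with
quotients $\cL(\nu+m\epsilon_j)|_{X_{j+1}}$, $m\geq1$. Applying this for
$j=1,\dots,r$, we arrive at the complexes
\begin{align*}
&\RG(X_{r+1},\cL(\lambda+\gamma,\beta))[-r],\\
&\RG(X_j^\circ,\cL(\lambda+\gamma_1\epsilon_1+\dots+\gamma_{j-1}\epsilon_{j-1},\beta))[-j+1],
\end{align*}
where all $\gamma_l\geq1$. We apply $\RG(K,-)$ and take the part of degree
$n$.

For the first complex, we push forward to $\Fl_r(W)$ and filter
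$\nabla_\beta(\F e\oplus\cF_r)$ by degree. Again $U$ acts trivially on the
quotients, and we obtain the terms of type II.

For the second, we use Shapiro's lemma,
\[
\RG(K,Y)=\RG(U,Y\otimes S(W)^{(1)}).
\]
Filtering the last factor by degree gives the quotients
$\RG(U,Y)\otimes S^{k'}(W)^{(1)}$. Choose a flag $\cF'_\bullet$ in $W$
with stabilizer $B$. Then $X_j^\circ$ is the $P$-orbit of the flag given
by $\cF_l=\F e\oplus\cF_l'$ for $l<j$ and $\cF_l=\cF'_{l-1}$ for
$l\geq j$. Its stabilizer is $U_j\rtimes B$, where
$U_j=\Hom(W/\cF'_{j-1},\F e)$. The fibre of $\cL(\nu)$ at this flag is the
character $\widehat\nu$ of $B$ obtained by deleting $\nu_j$. We have
\[
\RG(U,\RG(X_j^\circ,\cL(\nu)))
=R\,\mathrm{ind}_B^{GL(W)}(\widehat\nu\otimes\RG(U_j,\F)),
\]
since both sides are the value at $\widehat\nu$ of the derived right
adjoint of restriction along $U_j\rtimes B\to GL(W)$. The $B$-module
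$H^*(U_j,\F)$ has a filtration by characters, indexed by
$(\zeta_1,\dots,\zeta_{j-1})$. The character is $\sum w_l\epsilon_l$,
where $w_l$ is the weight of $\zeta_l$. Putting $u_l=\gamma_l+w_l$, we
obtain the terms of type III.

Only finitely many of these terms have degree $n$, and there are none if
$\sum\gamma_l$ is large. Cohomology commutes with filtered colimits. So,
by descending induction on $j$, only finitely many quotients of each
$\mathcal{Q}$ contribute in degree $n$.
\end{proof}

We will need a bound for the number of monomials $\zeta$.

\begin{lemma}\label{lemma:4.2}
For each $w\geq0$, the sum of $16^{-\deg\zeta}$ over the monomials $\zeta$
of weight $w$ is at most $2$.
\end{lemma}

\begin{proof}
We claim that there are at most $4^q$ ways to write $w$ as an unordered
sum of $q$ powers of $p$. Start from the base $p$ expansion, which has
$q_0$ summands, say. Any other expression is obtained by going through the
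exponents $b\geq1$ in decreasing order, and splitting $\kappa_b$ of the
current summands $p^b$ into $p$ summands $p^{b-1}$ each. We have
$q_0+\sum\kappa_b\leq q$. Hence there are at most $q$ exponents at which
a summand is available. We list the $\kappa_b$ at these exponents and pad
the list with zeros to length $q$. This list determines the expression,
and there are at most $\binom{2q}{q}$ lists. This proves the claim.

Each expression comes from at most $2^q$ monomials, and these have degree
at least $q$. So the sum is at most $\sum_q2^{-q}=2$.
\end{proof}

\section{States and paths}\label{section:5}

Let $G_a=\mathrm{Spec}\,\F[\xi_1^{p^a},\xi_2^{p^a},\dots]$, a quotient of
$G$, and let $K_a$ be the kernel of $G_a\to G_{a+1}$. The quotient
$V_a=V/\langle e_0,\dots,e_{a-1}\rangle$ is a $G_a$-module. The formula
for the coaction gives an isomorphism of graded modules
\begin{equation}\label{equation:4}
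V_a^{(1)}\cong V_{a+1},\qquad e_n^{(1)}\longmapsto e_{n+1}.
\end{equation}
This lets us replace a twisted functor of degree $pk$ by a functor of
degree $k$. We evaluate functors on $V_a$ by taking the colimit over
finite-dimensional subspaces.

Take $W=V_{a+1}$ and $e=e_a$, so that $\widetilde W=V_a$. The action on
$V_a$ defines a homomorphism $G_a\to U\rtimes G_{a+1}$, which maps $K_a$
isomorphically onto $K$. So \eqref{equation:3} represents the complex of
$G_{a+1}$-modules $\RG(K_a,F(V_a))$. For $F\in\cD_N$, this complex
therefore has an exhaustive increasing filtration with quotients
\begin{equation}\label{equation:5}
\Sigma^{(N-n)p^a}\,T_nF(V_{a+1}),\qquad n\geq0,
\end{equation}
where $\Sigma$ raises the internal degree by one.

A \emph{state} is a triple $(\lambda,\beta,k)$, where $\lambda\in\Z^r$
for some $r\geq0$, $\beta$ is a partition with $\beta_1\leq r$, and
$k\in\N$. We put $N=|\lambda|+|\beta|$ and require $N\geq0$. The state is
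\emph{trivial} if $r=k=0$. We call the entries of $\lambda$ \emph{rows}.
If a pair $(\lambda,\beta)$ has $\beta_1>r$, we may move $\beta_1$ from
$\beta$ to the end of $\lambda$. This does not change
$M(\lambda,\beta)$. We call it the \emph{birth} of a row \emph{at level}
$r+1$. To \emph{normalize} a pair is to repeat this until
$\beta_1\leq r$.

A \emph{step} from the state $(\lambda,\beta,k)$ consists of the following
choices.
\begin{enumerate}
\item Choose $n\geq0$ and put $\chi=N-n$.
\item If $\chi\leq-r/2$, choose a term of type I in
Proposition~\ref{proposition:4.1}. If $\chi>-r/2$, choose a term of type
II or III. For type III, put $i=0$. We omit the terms whose factor
$M(\nu)$ has $|\nu|<0$, since they are zero. Thus $pk'\leq n$.
\item Tensor the factor $M(\nu)$ with $\Lambda^i$ and then with $S^k$.
Each time, choose one of the terms in Lemma~\ref{lemma:3.3}.
\end{enumerate}
We normalize the resulting pair. Together with $k'$, it is the new state.
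Its value of $N$ is
\begin{equation}\label{equation:6}
N'=n-pk'+k.
\end{equation}
The type and the cost of the step are those of the term chosen in (2).
The \emph{size} of the step is
\[
r+k+|\chi|+i+k'.
\]
There is exactly one step of size zero. It goes from the trivial state to
itself, and we call it \emph{idle}. Every other step from the trivial
state has $n=i+pk'>0$.

Fix a partition $\mu$. A \emph{path} of length $a$ is a sequence of
consecutive steps, at the positions $0,\dots,a-1$, which starts from the
normalization of $(\emptyset,\mu)$ with $k=0$. Its cost $c$ is the sum of
the costs of its steps. If a path $\pi$ ends at $(\lambda,\beta,k)$, we
attach to it the complex of $G_a$-modules
\[
E_\pi=\Sigma^{\theta}M(\lambda,\beta)(V_a)\otimes S^k(V_{a+1})[-c],
\qquad\theta=\sum_{b<a}\chi_bp^b .
\]
Here the subscript $b$ refers to the step at position $b$. The internal
degrees of $E_\pi$ are at least $\theta+Np^a+kp^{a+1}$. We call this
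number $\deg\pi$. By \eqref{equation:6} and induction,
\begin{equation}\label{equation:7}
\deg\pi=|\mu|+(p-1)\sum_{b<a}n_bp^b .
\end{equation}
For the path of length zero, $E_\pi=\nabla_\mu(V)$.

The elements of internal degree at most $t$ in a $G_a$-module form a
submodule, and taking this submodule is an exact functor.

\begin{lemma}\label{lemma:5.1}
Let $\pi$ be a path of length $a$ and let $a'\geq a$. In internal degrees
at most $t$, the complex of $G_{a'}$-modules
$\RG(\ker(G_a\to G_{a'}),E_\pi)$ is built from the $E_{\pi'}$, where
$\pi'$ extends $\pi$, has length $a'$, and has $\deg\pi'\leq t$.
\end{lemma}

\begin{proof}
It suffices to treat $a'=a+1$. The group $K_a$ acts trivially on
$S^k(V_{a+1})$. We apply \eqref{equation:5},
Proposition~\ref{proposition:4.1} and Lemma~\ref{lemma:3.3}, and we use
\eqref{equation:4} to replace $S^{k'}(V_{a+1})^{(1)}$ by
$S^{k'}(V_{a+2})$. The $n$-th quotient lies in internal degrees at least
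$\deg\pi+(p-1)np^a$, so only finitely many $n$ contribute.
\end{proof}

The next lemma is the main estimate. For a path, put
\[
I=|\mu|+\sum(i+k),
\]
where the sum is over its steps. This is the number of boxes which are
present at the start or are inserted by (3). We write $\sum_{\rm III}$
for a sum over the steps of type III, and $x^+=\max\{x,0\}$.

\begin{lemma}\label{lemma:5.2}
Consider a path of cost at most $s$, and let $\sigma=s+|\mu|$. Then
$I\leq6\sigma$. The sum of the levels of all births is at most $I$, and so
is $\sum_{\rm III}r$. The sum of the sizes of all steps is at most
$C_1\sigma$, where $C_1$ is an integer depending only on $p$.
\end{lemma}

\begin{proof}
A birth at level $r$ takes at least $r$ boxes out of $\beta$. At most $I$
boxes ever enter $\beta$. So the levels of the births sum to at most $I$.
A step of type III lowers the length of $\lambda$ from $r$ to $r-1$, and
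we match it with the most recent birth at level $r$. Different steps are
matched with different births. Hence $\sum_{\rm III}r\leq I$.

Consider the non-negative number $\sum_l\lambda_l^++|\beta|$. Births do
not change it. Its initial value and all the increases due to (3) add up
to at most $I$. In (2), a term of type I does not increase it. A term of
type II increases it by at most
\[
|\gamma|-|\beta/\beta'|\leq-\chi<r/2,
\]
which is at most the cost. A term of type III changes it by at most
$|u|-\lambda_j=-\chi-pk'$. Therefore,
\begin{equation}\label{equation:8}
\sum\nolimits_{\rm III}(\chi+pk')\leq I+s .
\end{equation}
Since $\chi>-r/2$ in these steps and $p\geq2$, we obtain
\[
\sum\nolimits_{\rm III}k'\leq\frac34I+\frac12s .
\]
The number $k$ of a step is the number $k'$ of the preceding step. For
types I and II, $i+k'$ is at most the cost. Thus
\[
I\leq\sigma+\sum\nolimits_{\rm III}k'\leq\frac32\sigma+\frac34I,
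\]
that is, $I\leq6\sigma$.

It remains to bound $r$, $|\chi|$ and $k'$. For type I, we have
$r/2\leq|\chi|\leq i+pk'$, which is at most $p$ times the cost. For type
II, we have $|\beta/\beta'|\leq\beta_1\leq r\leq|\gamma|$. Hence
$-r/2<\chi\leq0$, and $r$ is at most the cost. For type III, we have
$|\chi|\leq\chi+r$, and we use \eqref{equation:8} and
$\sum_{\rm III}r\leq I$.
\end{proof}

We note for later use that the inequalities for type II also give
$|\gamma|\leq2r$.

A \emph{block} of a path is a maximal run of non-idle steps. Every block
starts from the trivial state, except for the block at position $0$ when
$\mu\neq\emptyset$. By \eqref{equation:6}, a step increases $N+pk$ by at
most $|\chi|$. So, in a block which starts from the trivial state,
\begin{equation}\label{equation:9}
n>0\ \text{ at the first step},\qquad
n\leq\sum_{\rm block}|\chi|\ \text{ at every step}.
\end{equation}
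A \emph{complete path} is an infinite path in which almost all steps are
idle. Its cost and its degree are those of any long initial part.

\begin{proposition}\label{proposition:5.3}
Let $\pi$ be a path of length $a$. Then $\dim H^{s,t}(G_a;E_\pi)$ is at
most the number of complete paths of cost $s$ and degree $t$ which extend
$\pi$.
\end{proposition}

\begin{proof}
Take $a'$ large. The coordinate rings of $G_a$ and $\ker(G_a\to G_{a'})$
agree in degrees at most $t$, and $E_\pi$ lies in non-negative internal
degrees. So we may replace $G_a$ by this kernel and apply
Lemma~\ref{lemma:5.1}. Only the paths $\pi'$ of cost at most $s$
contribute. Suppose that the last step of such a path is not idle. By
Lemma~\ref{lemma:5.2}, its last block starts at a position at least
$a'-C_1\sigma$. Then \eqref{equation:7} and \eqref{equation:9} give
$\deg\pi'>t$, a contradiction. So $\pi'$ ends at the trivial state, and
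$E_{\pi'}$ is one copy of $\F$, whose bidegree is the cost and the degree
of $\pi'$. We complete $\pi'$ by idle steps.
\end{proof}

\section{Proof of Proposition~\ref{proposition:1.5}}\label{section:6}

Let $\sigma=s+|\mu|$. By Proposition~\ref{proposition:5.3}, it suffices to
show that there are at most $\exp(O(\sigma))$ complete paths of cost $s$
and degree $t$. In this section, we consider only these paths.

The \emph{skeleton} of a path is the following record. For each non-idle
step, in order, we list its type, the numbers $\chi$, $i$, $k'$, the pair
$(\gamma,\beta')$ for types I and II, the index $j$ for type III, and the
two choices made in (3). We also mark the steps which end a block. The
skeleton determines $r$, $\beta$, $k$, $N$ and $n$ at every non-idle step,
and all the births. A path is determined by its skeleton, the positions
of its blocks, and the data $(u,\zeta)$ of its steps of type III. Thus
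Proposition~\ref{proposition:1.5} follows from the three lemmas below.

\begin{lemma}\label{lemma:6.1}
There are at most $\exp(O(\sigma))$ skeletons.
\end{lemma}

\begin{proof}
Suppose that the earlier entries are given and that the next step has size
$z\geq1$. The numbers $|\chi|$, $i$, $k'$ and $j$ are at most $z$. We have
$\gamma\in\N^r$ with $r\leq z$ and $|\gamma|\leq pz$. There are at most
$2^{\beta_1}\leq2^z$ choices of $\beta'$. By Lemma~\ref{lemma:3.3}, there
are at most $2^{i+2r}\cdot2^{k+2r+1}$ choices in (3). So there are
$\exp(O(z))$ possible entries. By Lemma~\ref{lemma:5.2}, the sizes are
positive integers with sum at most $C_1\sigma$, and there are
$2^{C_1\sigma}$ such sequences.
\end{proof}

\begin{lemma}\label{lemma:6.2}
For a given skeleton, there are at most $\exp(O(\sigma))$ choices for the
positions of the blocks.
\end{lemma}

\begin{proof}
If $\mu\neq\emptyset$, the first block is at position $0$, and we subtract
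its contribution and $|\mu|$ from $t$. Number the other blocks
$1,\dots,q$ in order. For the $h$-th block, let $\ell_h$ be its length,
$d_h$ the sum of its $|\chi|$, and $b_h$ the position following its last
step. By \eqref{equation:9}, its contribution to \eqref{equation:7} is
$v_hp^{b_h}$, where $v_h$ depends only on the skeleton and
\[
p^{-\ell_h}\leq v_h\leq d_h .
\]
Put $D_h=\sum_{g\leq h}2^{g-h}d_g$. Once $b_q,\dots,b_{h+1}$ are chosen,
the number $t_h=\sum_{g\leq h}v_gp^{b_g}$ is known. It satisfies
\[
p^{b_h-\ell_h}\leq t_h\leq D_h\,p^{b_h}.
\]
This leaves at most $1+\ell_h+D_h\leq\exp(\ell_h+D_h)$ values for $b_h$.
Finally, $\sum(\ell_h+D_h)\leq\sum(\ell_h+2d_h)=O(\sigma)$ by
Lemma~\ref{lemma:5.2}.
\end{proof}

The numbers $u_l$ are not bounded by the size of their step, since a box
may move many times. However, a box always moves to an older row. We use
this to construct a potential.

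\begin{lemma}\label{lemma:6.3}
For a given skeleton, there are at most $\exp(O(\sigma))$ choices for the
data $(u,\zeta)$ of all the steps of type {\rm III}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:4.2}, the sum of $16^{-1-\deg\zeta_l}$ over the
monomials of weight less than $u_l$ is at most $u_l$. The total cost is
$s$. So the number of choices is at most
\begin{equation}\label{equation:10}
16^s\sum_{u}\ \prod_{\rm III}\ \prod_{l<j}u_l ,
\end{equation}
where the sum is over the families $u$ which occur in some path with the
given skeleton.

We follow each row from its birth to its deletion. At any moment, let
$\rho_l$ be the greatest length which $\lambda$ has had since the birth of
the row now in place $l$, and put $f_l=l/\rho_l\leq1$. These numbers
depend only on the skeleton. The number $f$ of a given row never
increases. If $l<j$, the row in place $l$ is the older one. Hence
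$\rho_l\geq\rho_j$ and
\[
f_j-f_l\geq(j-l)/\rho_j .
\]
For a step of type III, let $\rho$ be the value of $\rho_j$ just before
the row in place $j$ is deleted.

A birth at level $r$ creates a row with $\rho_r=r$. It raises each of
$\rho_1,\dots,\rho_{r-1}$ by at most one, since they were at least $r-1$.
Nothing else changes the value of $\rho_l$ attached to a row. So
Lemma~\ref{lemma:5.2} gives
\begin{equation}\label{equation:11}
\sum\nolimits_{\rm III}\rho\leq2I\leq12\sigma .
\end{equation}

Now consider $\Psi=\sum_lf_l\lambda_l^+\geq0$, which is zero before the
initial normalization. Each of the boxes counted by $I$ enters $\lambda$
at most once, either directly in (3) or by a birth. So these operations
increase $\Psi$ by at most $I$ in all. In (2), a term of type I does not
increase $\Psi$. A term of type II increases it by at most
$|\gamma|\leq2r$, hence by at most twice the cost. For type III, we have
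$|u|\leq\lambda_j^++r/2$, so the change of $\Psi$ is at most
\[
\sum_{l<j}f_lu_l-f_j\lambda_j^+\leq\frac r2-\sum_{l<j}\frac{j-l}{\rho}\,u_l .
\]
Adding up, we see that every family $u$ in \eqref{equation:10} satisfies
\[
\sum_{\rm III}\sum_{l<j}\frac{j-l}{\rho}\,u_l\leq I+2s+\frac I2\leq11\sigma .
\]
For $\delta>0$, we have
$\sum_{m\geq1}m\exp(-\delta m)=(2\sinh(\delta/2))^{-2}\leq\delta^{-2}$.
Therefore,
\begin{align*}
\sum_u\prod_{\rm III}\prod_{l<j}u_l
&\leq\exp(11\sigma)\prod_{\rm III}\prod_{l<j}\ \sum_{m\geq1}m\exp\Bigl(-\frac{j-l}{\rho}\,m\Bigr)\\
&\leq\exp(11\sigma)\prod_{\rm III}\Bigl(\frac{\rho^{j-1}}{(j-1)!}\Bigr)^2
\leq\exp(11\sigma)\prod_{\rm III}\exp(2\rho).
\end{align*}
By \eqref{equation:11}, this is at most $\exp(35\sigma)$.
\end{proof}

This completes the proof of Proposition~\ref{proposition:1.5}.

\section{Proof of Proposition~\ref{proposition:1.6}}\label{section:7}

In this section, $\mu=\emptyset$, and we write $H^{s,t}$ for
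$H^{s,t}(G;\F)$.

\begin{lemma}\label{lemma:7.1}
Let $s,t_0\geq0$. For large $a$, put $t=t_0+(p-1)p^{2a}$. Then, for all
$c\leq s$,
\[
\dim H^{c,t}\geq\dim H^{c-1,t_0}+\dim H^{c-2,t_0}.
\]
\end{lemma}

\begin{proof}
Let $Y$ and $Y'$ be the parts of $\RG(\ker(G\to G_a),\F)$ of internal
degree at most $t$ and at most $t_0$, respectively. Then
$H^{c,t}=H^{c,t}(G_a;Y)$. We first show that
\begin{equation}\label{equation:12}
H^{c,t}(G_a;Y/Y')=0\quad\text{for }c\leq s.
\end{equation}

We may assume that $t_0<p^{a-2}$. Let $\pi$ be a path of length $a$ with
$\deg\pi\leq t_0$. By \eqref{equation:7}, its last two steps have $n=0$,
and hence $k'=0$. By \eqref{equation:6}, it ends with $N=k=0$. So $E_\pi$
is concentrated in internal degree $\deg\pi$. By Lemma~\ref{lemma:5.1},
it follows that $Y/Y'$ is built, in internal degrees at most $t$, from
complexes $E_\pi$ with $\deg\pi>t_0$.

On the other hand, consider a complete path of cost at most $s$ and degree
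$t$. Put $Z=C_1s$. By Lemma~\ref{lemma:5.2} and \eqref{equation:9}, the
path has at most $Z$ non-idle steps, and $n\leq Z$ at each step. Choose
$L\geq1$ with $p^L>Z$, and suppose that $a\geq(Z+1)L$. Then the steps at
the positions $b-L,\dots,b-1$ are idle for some $b$ with $a\leq b\leq2a$.
By \eqref{equation:7}, the initial part of length $b$ has degree at most
$Zp^{b-L}<p^b$, and this degree is congruent to $t$ modulo $p^b$. So it
is $t_0$. Hence the initial part of length $a$ has degree at most $t_0$.
Now \eqref{equation:12} follows from Proposition~\ref{proposition:5.3}.

Since $t_0<p^a$, the group $G_a$ acts trivially on $Y'$, and the
cohomology of $Y'$ is $\bigoplus_{t'\leq t_0}H^{*,t'}$. The group $G_a$ is
$G$ with all degrees multiplied by $p^a$. Thus, for $c\leq s$,
\[
H^{c,t}\cong H^{c,t}(G_a;Y')\cong
\bigoplus_{c'+c''=c}H^{c',t_0}\otimes H^{c'',(p-1)p^a}.
\]
The second factor is non-zero for $c''=1$ and for $c''=2$. It contains
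the classes $h_a$ and $b_{a-1}$, where $b_{a-1}=h_{a-1}^2$ for $p=2$; see
\cite[Section 3.4]{ravenel-2004}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:1.6}]
We start from $H^{0,0}=\F$ and apply Lemma~\ref{lemma:7.1} $q$ times. We
obtain a degree $t$ such that $\dim H^{s,t}$ is at least the coefficient
of $x^s$ in $(x+x^2)^q$, that is, $\binom{q}{s-q}$. The sum of these
coefficients over $0\leq q\leq s$ is the $(s+1)$-st Fibonacci number,
which is at least $\varphi^{s-1}$. So one of them is at least
$\varphi^{s-1}/(s+1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{burklund-2022}
R. Burklund, \emph{How big are the stable homotopy groups of spheres?},
with an appendix joint with A. Senger, arXiv:2203.00670.

\bibitem{carlisle-wood-1992}
D. P. Carlisle and R. M. W. Wood, \emph{The boundedness conjecture for the
action of the Steenrod algebra on polynomials}, Adams Memorial Symposium
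on Algebraic Topology 2, London Math. Soc. Lecture Note Ser. 176,
Cambridge Univ. Press, 1992, 203--216.

\bibitem{chen-2011}
T.-W. Chen, \emph{Determination of $\Ext_{\A}^{5,*}(\Z/2,\Z/2)$},
Topology Appl. \textbf{158} (2011), 660--689.

\bibitem{davis-1981}
D. M. Davis, \emph{An infinite family in the cohomology of the Steenrod
algebra}, J. Pure Appl. Algebra \textbf{21} (1981), 145--150.

\bibitem{dugger-isaksen-2010}
D. Dugger and D. C. Isaksen, \emph{The motivic Adams spectral sequence},
Geom. Topol. \textbf{14} (2010), 967--1014.

\bibitem{friedlander-suslin-1997}
E. M. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes
over a field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem{jantzen-2003}
J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math.
Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem{kameko-2017}
M. Kameko, \emph{On the motivic Peterson conjecture}, arXiv:1710.06594.

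\bibitem{kempf-1978}
G. Kempf, \emph{The Grothendieck--Cousin complex of an induced
representation}, Adv. Math. \textbf{29} (1978), 310--396.

\bibitem{lin-2026}
Weinan Lin, \emph{The length of Kervaire differentials in the Adams
spectral sequence}, arXiv:2612.33289.

\bibitem{lin-2008}
W.-H. Lin, \emph{$\Ext_A^{4,*}(\Z/2,\Z/2)$ and $\Ext_A^{5,*}(\Z/2,\Z/2)$},
Topology Appl. \textbf{155} (2008), 459--496.

\bibitem{minami-1995}
N. Minami, \emph{The Adams spectral sequence and the triple transfer},
Amer. J. Math. \textbf{117} (1995), 965--985.

\bibitem{raicu-vandebogert-2023}
C. Raicu and K. VandeBogert, \emph{Stable sheaf cohomology on flag
varieties}, arXiv:2306.14282.

\bibitem{ravenel-2004}
D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of
spheres}, 2nd ed., AMS Chelsea Publishing, 2004.

\bibitem{singer-1989}
W. M. Singer, \emph{The transfer in homological algebra}, Math. Z.
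\textbf{202} (1989), 493--523.

\bibitem{sum-2015}
N. Sum, \emph{On the Peterson hit problem}, Adv. Math. \textbf{274}
(2015), 432--489.

\bibitem{voevodsky-2003}
V. Voevodsky, \emph{Reduced power operations in motivic cohomology},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 1--57.

\bibitem{wood-1989}
R. M. W. Wood, \emph{Steenrod squares of polynomials and the Peterson
conjecture}, Math. Proc. Cambridge Philos. Soc. \textbf{105} (1989),
307--309.

\end{thebibliography}

\end{document}
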